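\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Reverse rearrangement]{Reverse rearrangement and\\ Onofri's inequality for screened charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onofri's inequality, the dual of the logarithmic HLS inequality on the two-sphere, compares the energy of a point charge in a given background with its energy in a uniform one. We prove that this comparison remains true, with the sharp constant, when the background reacts to the charge by a general local, possibly nonlinear, law. In particular, we obtain a sharp bound on the Robin function of every positive Schr\"odinger operator on the sphere. The proof rests on a converse of the P\'olya--Szeg\H{o} inequality, which we derive from the Pl\"ucker formulas and the Hele-Shaw flow.
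\end{abstract}

\maketitle

\section{Introduction}

The sharp logarithmic Hardy--Littlewood--Sobolev (HLS) inequality \cite{CaLo,Be} on the two-sphere and its dual, Onofri's inequality \cite{On}, have been proved in many ways, among them by competing symmetries, by nonlinear flows and by reflection positivity through spheres; see \cite{CaLo,DoEsJa,FrLi}. Both are statements about the Laplacian, whose Green's function is a logarithm. In this paper we show that they are the simplest case of a sharp inequality that holds for every positive operator $-\Delta+V$, and even for semilinear equations with a general $x$-dependent nonlinearity. The constant is explicit for $-\Delta+V$, although the Green's function is not. Equality is attained by the familiar functions $(b^2+|x-a|^2)^{-2}$, that is, by the Jacobians of M\"obius transformations.

\subsection{Screened point charges}

We identify the unit sphere $\Sph^2$ with $\C\cup\{\infty\}$ and write $\Delta$ for its Laplacian. The normalized area measure and the Dirichlet integral of a real function are
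$$
d\sigma=\frac{dx}{\pi(1+|x|^2)^{2}}\,,\qquad
D[u]:=\int_{\Sph^2}|\nabla u|^2\,d\sigma=\frac1\pi\int_\C|\partial u|^2\,dx\,,
$$
where $\partial=\frac12(\partial_1-i\partial_2)$. Delta functions are taken with respect to $\sigma$. The function
$$
s(x,y):=\frac{|x-y|^2}{(1+|x|^2)(1+|y|^2)}
$$
is the $\sigma$-measure of the cap centered at $y$ whose boundary passes through $x$. We put $g_y:=-\log s(\cdot,y)$, so that $-\Delta g_y=\delta_y-1$ and $\int g_y\,d\sigma=1$.

Onofri's inequality says that
\begin{equation}\label{eq:onofri}
\log\int_{\Sph^2}e^{2u}\,d\sigma\leq D[u]\qquad\text{if}\ \int_{\Sph^2}u\,d\sigma=0\,.
\end{equation}
It has an electrostatic meaning. Place a unit charge at $y$ in a neutralizing background of density $W=1-\Delta u$. Up to a constant, the energy of this system is $D[u]-2u(y)$. Thus \eqref{eq:onofri} asserts that the \emph{partition function of the charge is largest when the background is uniform}.

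The background in this picture is rigid. A real medium reacts to the charge and \textbf{screens} it. If the reaction is linear, the potential of the charge is the Green's function $G_V(\cdot,y)$ of a Schr\"odinger operator $-\Delta+V$. The energy is then the \textbf{Robin function} $R_V$, defined by
$$
G_V(x,y)=-\log s(x,y)+R_V(y)+o(1)\qquad\text{as}\ x\to y\,.
$$
If the reaction is nonlinear, as in the Poisson--Boltzmann and Thomas--Fermi theories, the term $Vu^2$ in the energy is replaced by a function $F(x,u)$. Our result is that \emph{averaging the medium over the sphere never decreases the partition function}. No convexity or sign condition on $F$ is needed.

The closest earlier work concerns the unscreened case. Morpurgo \cite{Mo1} recognized the logarithmic HLS inequality as the statement that the round metric minimizes the regularized trace of $(-\Delta)^{-1}$. Steiner \cite{St} and Okikiolu \cite{Ok} expressed it through the Robin function of the Laplacian. Morpurgo \cite{Mo2} also proved that the round metric is a local minimizer of the heat trace at each time. We do \emph{not} settle whether it is a global one. What follows from our theorem is the global inequality after a Laplace transform in time; see Corollary \ref{cor}.

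\subsection{Reversing the rearrangement inequality}

If $c$ is a function on $[0,1]$, then the radial function $c(s(\cdot,y))$ has Dirichlet integral
$$
D_0[c]:=\int_0^1 c'(a)^2\,a(1-a)\,da\,.
$$
The P\'olya--Szeg\H{o} inequality on the sphere \cite[Ch.~7]{Ba} states that the decreasing rearrangement $c$ of a function $v\in H^1(\Sph^2)$ is locally absolutely continuous on $(0,1)$ and satisfies
\begin{equation}\label{eq:ps}
D_0[c]\leq D[v]\,.
\end{equation}
We need to go in the \emph{opposite direction}. Starting from a radial function, we must produce trial functions that are adapted to an arbitrary measure $\nu$ and that cost no more energy. We shall find that this is possible on average. There is a function $a(x,y)$ that plays for $\nu$ the role that $s(x,y)$ plays for $\sigma$. It is the time at which the \textbf{Hele-Shaw flow} with source at $x$ reaches $y$. The point is to use it as a function of the \emph{source} $x$. Its Dirichlet integral in this variable is controlled by the degrees of certain holomorphic curves, and these degrees do not depend on $\nu$.

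The ingredients are classical. Transplantation of radial functions by means of Green's functions, and the use of holomorphic maps as trial functions, go back to Hersch \cite{He1,He2}; the latter idea was developed in \cite{YaYa,BoLiYa}. Lemma \ref{plucker} is the Pl\"ucker formula for the associated curves of a rational normal curve \cite{GrHa}, in the form known from harmonic maps \cite{EeWo}. The formulation of the Hele-Shaw flow as an obstacle problem may be found in \cite{Gu,HeSh,RoWi}, and the relation between obstacle problems and Bergman kernels in \cite{Bm}. A connection of this flow with the Toda hierarchy, which is close in spirit to our argument, appears in \cite{WiZa}. What we believe to be new is Theorem \ref{trans}, which combines these facts, and the inequalities that follow from it. The argument uses complex analysis and is confined to dimension two.

\section{Main results}

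Below, $\psi$ denotes the digamma function and $\gamma$ Euler's constant. By a \emph{M\"obius Jacobian} we mean the Jacobian, with respect to $\sigma$, of a M\"obius transformation.

\begin{theorem}[\textbf{Onofri's inequality for Schr\"odinger operators}]\label{main1}
Let $V$ be a bounded real function on $\Sph^2$ such that the lowest eigenvalue of $-\Delta+V$ is positive. Put $m^2:=\int V\,d\sigma$ and $\omega:=\sqrt{m^2-1/4}\in\R\cup i\R$. Then
\begin{equation}\label{eq:main1}
\log\int_{\Sph^2}e^{-R_V}\,d\sigma\leq 2\gamma+\psi(\tfrac12+i\omega)+\psi(\tfrac12-i\omega)\,.
\end{equation}
For smooth $V$, equality holds if and only if $V/m^2$ is a M\"obius Jacobian.
\end{theorem}

Note that $V$ may change sign, and that $m^2>0$ because the constant function has positive energy.

To state the nonlinear version, we consider functions with a logarithmic pole at $y$ and subtract the infinite self-energy. For $u=g_y+h$ with $h\in H^1(\Sph^2)$ we set
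$$
\D_y[u]:=D[h]-2\int_{\Sph^2}h\,d\sigma-1\,.
$$
This is the finite part of $D[u]-2u(y)$; see Lemma \ref{cut}. Let $F:\Sph^2\times\R\to\R$ be measurable in the first variable and continuous in the second, and assume that
\begin{equation}\label{eq:growth}
|F(x,t)|\leq Ce^{\kappa|t|}\qquad\text{for some}\ 0<\kappa<1\,.
\end{equation}
We define
\begin{equation}\label{eq:energy}
\E_F(y):=\inf\Big\{\D_y[u]+\int_{\Sph^2}F(x,u(x))\,d\sigma(x):\ u-g_y\in H^1(\Sph^2)\Big\}
\end{equation}
and $\overline F(t):=\int F(x,t)\,d\sigma(x)$. By rotation invariance, $\E_{\overline F}$ does not depend on $y$.

\begin{theorem}[\textbf{Nonlinear logarithmic HLS and Onofri inequalities}]\label{main2}
Let $F$ be as above. Then for every smooth $\rho>0$ with $\int\rho\,d\sigma=1$,
\begin{equation}\label{eq:main2a}
\int_{\Sph^2}\E_F\,\rho\,d\sigma\leq\int_{\Sph^2}\rho\log\rho\,d\sigma+\E_{\overline F}\,.
\end{equation}
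If $\E_F$ is integrable, then
\begin{equation}\label{eq:main2b}
\log\int_{\Sph^2}e^{\E_F}\,d\sigma\leq\E_{\overline F}\,.
\end{equation}
Equality holds in \eqref{eq:main2b} if $F(x,t)=J(x)\overline F(t)$ with a M\"obius Jacobian $J$.
\end{theorem}

The classical inequalities are the case where $F$ is linear. Indeed, let $F(x,t)=2W(x)t$ with $W=1-\Delta u$ and $\int u\,d\sigma=0$. Then $\E_F(y)=2u(y)-D[u]+1$ and $\E_{\overline F}=1$. Hence \eqref{eq:main2b} is \eqref{eq:onofri}, and \eqref{eq:main2a} with $W=\rho$ is the sharp logarithmic HLS inequality
$$
\iint_{\Sph^2\times\Sph^2}\rho(x)\log\frac1{s(x,y)}\,\rho(y)\,d\sigma(x)\,d\sigma(y)\leq\int_{\Sph^2}\rho\log\rho\,d\sigma+1\,.
$$
Neither of them is used in our proof. For a general $F$ we do not determine all cases of equality.

We record two consequences of Theorem \ref{main1}. The first is a bound in the plane with the semiclassical constant. The second concerns heat kernels.

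\begin{corollary}\label{cor}
\emph{(a)} Let $V\geq0$, $V\not\equiv0$, be a function on $\R^2$ with $(1+|x|^2)^2V$ bounded. Write the Green's function of $-\Delta_{\R^2}+V$ that is bounded at infinity as $-(2\pi)^{-1}\log|x-y|+r_V(y)+o(1)$ for $x\to y$. Then
$$
\int_{\R^2}e^{-4\pi r_V}\,dy\leq\frac{e^{2\gamma}}4\int_{\R^2}V\,dx\,,
$$
and the constant is optimal.

\emph{(b)} Let $\rho>0$ be smooth with $\int\rho\,d\sigma=1$, and let $p^\rho_t$ be the kernel of $\exp(t\rho^{-1}\Delta)$ with respect to $\rho\,d\sigma$. Then for every $m>0$,
$$
\int_{\Sph^2}\exp\Big(-\int_0^\infty e^{-m^2t}\big(p_t^\rho(y,y)-p_t^1(y,y)\big)\,dt\Big)\rho(y)\,d\sigma(y)\leq1\,,
$$
with equality if and only if $\rho$ is a M\"obius Jacobian.
\end{corollary}

By Jensen's inequality, (b) implies that the Laplace transform of $\Tr e^{t\rho^{-1}\Delta}-\Tr e^{t\Delta}$ is non-negative.

\subsection*{Outline of the proofs of Theorems \ref{main1} and \ref{main2}}

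The main ingredient is the following theorem, which is proved in Section \ref{sec:trans}.

\begin{theorem}[\textbf{Reverse rearrangement}]\label{trans}
Let $d\nu=\rho\,d\sigma$ be a probability measure with smooth density $\rho>0$. There is a measurable function $a:\Sph^2\times\Sph^2\to[0,1]$ with the following properties.
\begin{enumerate}
\item For almost every $x$, the image of $\nu$ under $y\mapsto a(x,y)$ is Lebesgue measure on $[0,1]$.
\item For every $\eta>0$ there is an $\epsilon>0$ such that $a(x,y)\leq(1+\eta)\rho(y)s(x,y)$ for almost every $(x,y)$ with $s(x,y)<\epsilon$.
\item If $c$ is continuous on $[0,1]$ and locally absolutely continuous on $(0,1)$ with $D_0[c]<\infty$, then $c(a(\cdot,y))\in H^1(\Sph^2)$ for almost every $y$ and
$$
\int_{\Sph^2}D\big[c(a(\cdot,y))\big]\,d\nu(y)\leq D_0[c]\,.
$$
\end{enumerate}
\end{theorem}

For $\nu=\sigma$ the function $a=s$ has these properties, with equality in (3). We emphasize that the distribution in (1) is taken in $y$, while the gradient in (3) is taken in $x$. Property (2) will produce the entropy in \eqref{eq:main2a}.

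Our second ingredient is an elementary lemma that relates $\D_y$ to the Dirichlet integral of functions without a pole.

\begin{lemma}[\textbf{Cutting off the pole}]\label{cut}
Let $y\in\Sph^2$ and write $s=s(\cdot,y)$.
\begin{enumerate}
\item Let $v\in H^1(\Sph^2)$ be equal to a constant $T$ on $\{s<\epsilon\}$, where $0<\epsilon<1$. Then
$$
\D_y\big[v+\log_+(\epsilon/s)\big]=D[v]-2T-\log\epsilon-\epsilon\,.
$$
\item Let $u=g_y+h$ with $h\in H^2(\Sph^2)$, and put $u_T:=\min\{u,T\}$ and $\alpha_T:=\sigma(\{u>T\})$. Then $e^T\alpha_T\to e^{h(y)}$ as $T\to\infty$, and
$$
\D_y[u]=\lim_{T\to\infty}\big(D[u_T]-2T-\log\alpha_T\big)\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the regular part is $h=v+\ell$ with $\ell:=\log\max\{s,\epsilon\}$. The formula follows from
$$
D[\ell]=\epsilon-1-\log\epsilon\,,\qquad\int\ell\,d\sigma=\epsilon-1\,,\qquad\int\nabla v\cdot\nabla\ell\,d\sigma=\int v\,d\sigma-T\,.
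$$
In (2) the first assertion holds because $h$ is continuous. Since $-\Delta u=\delta_y-1-\Delta h$ and $u_T=T$ near $y$,
$$
D[u_T]=T-\int u_T(1+\Delta h)\,d\sigma=T-\int u(1+\Delta h)\,d\sigma+o(1)\,.
$$
Now $\int u\,d\sigma=1+\int h\,d\sigma$ and $\int u\,\Delta h\,d\sigma=\int h\,d\sigma-h(y)-D[h]$. Therefore $D[u_T]=T+h(y)+\D_y[u]+o(1)$, as required.
\end{proof}

We now deduce the main results from these two ingredients.

\begin{proof}[Proof of Theorem \ref{main2}]
By Trudinger's inequality, $e^{|h|}$ is bounded in every $L^q$, $q<\infty$, when $h$ is bounded in $H^1$. Together with \eqref{eq:growth} and Vitali's theorem, this shows that the functional in \eqref{eq:energy} is continuous in $(y,h)\in\Sph^2\times H^1$. Hence $\E_F$ is upper semicontinuous, and the infimum may be restricted to $h\in H^2$.

Fix a point $y_0$ and a function $u=g_{y_0}+h$ with $h\in H^2$. Let $u_T$ and $\alpha_T$ be as in Lemma \ref{cut}, and let $c_T$ be the decreasing rearrangement of $u_T$. This function is continuous on $[0,1]$, equals $T$ on $[0,\alpha_T]$, and satisfies $D_0[c_T]\leq D[u_T]$ by \eqref{eq:ps}. Let $a$ be given by Theorem \ref{trans} for $d\nu=\rho\,d\sigma$, fix $\eta>0$ and put
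$$
v_y:=c_T(a(\cdot,y))\,,\qquad\epsilon_y:=\frac{\alpha_T}{(1+\eta)\rho(y)}\,,\qquad u_y:=v_y+\log_+\frac{\epsilon_y}{s(\cdot,y)}\,.
$$
If $T$ is large, then for almost every $y$ we have $v_y\in H^1$ and, by property (2), $v_y=T$ on $\{s(\cdot,y)<\epsilon_y\}$. Thus $u_y$ is admissible in \eqref{eq:energy}, and Lemma \ref{cut} gives
$$
\D_y[u_y]\leq D[v_y]-2T-\log\alpha_T+\log\rho(y)+\log(1+\eta)\,.
$$
The functions $u_y$ and $v_y$ differ only on that cap. By \eqref{eq:growth},
$$
\int|F(x,u_y)-F(x,v_y)|\,d\sigma\leq C'e^{\kappa T}\alpha_T\,,
$$
which tends to zero as $T\to\infty$, uniformly in $y$. By property (1), integrating first in $y$,
$$
\iint F(x,v_y(x))\,d\nu(y)\,d\sigma(x)=\int_0^1\overline F(c_T(a))\,da=\int\overline F(u_T)\,d\sigma\,.
$$
We combine these facts with property (3) and the second part of Lemma \ref{cut}, and arrive at
\begin{equation}\label{eq:trial}
\begin{split}
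&\limsup_{T\to\infty}\int\Big(\D_y[u_y]+\int F(x,u_y)\,d\sigma\Big)\,d\nu(y)\\
&\qquad\leq\D_{y_0}[u]+\int\overline F(u)\,d\sigma+\int\rho\log\rho\,d\sigma+\log(1+\eta)\,.
\end{split}
\end{equation}
The left side is at least $\int\E_F\,d\nu$. Since $u$ and $\eta$ are arbitrary, \eqref{eq:main2a} follows.

If $\E_F$ is integrable, we approximate $e^{\E_F}/\int e^{\E_F}d\sigma$ boundedly and almost everywhere by smooth positive probability densities. Then \eqref{eq:main2a} yields \eqref{eq:main2b}.

Finally, let $\Phi$ be a M\"obius transformation with Jacobian $J$. The conformal invariance of $D$ and the second part of Lemma \ref{cut} give $\D_y[u\circ\Phi]=\D_{\Phi(y)}[u]+\log J(y)$. Hence for $F=J\overline F$ one has $\E_F=\E_{\overline F}+\log J$, and equality holds in \eqref{eq:main2b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We take $F(x,t)=V(x)t^2$. The Green's function has the form $G_V(\cdot,y)=g_y+h$, where $h\in H^2$ solves $-\Delta h=1-VG_V(\cdot,y)$ and $h(y)=R_V(y)$. This is the Euler--Lagrange equation for \eqref{eq:energy}. Testing it against $1$, $g_y$ and $h$, we find that the value of the functional at $G_V(\cdot,y)$ is $-R_V(y)$. Consequently, for every admissible $u$,
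\begin{equation}\label{eq:square}
\D_y[u]+\int Vu^2\,d\sigma=-R_V(y)+D[w]+\int Vw^2\,d\sigma\,,\quad w:=u-G_V(\cdot,y)\,.
\end{equation}
Thus $\E_F=-R_V$, which is a bounded function, and $\E_{\overline F}=-R$, where $R$ is the Robin constant of $-\Delta+m^2$. Expanding $G_{m^2}$ and $g_y-1$ in spherical harmonics, we obtain
\begin{align*}
R&=\frac1{m^2}-1+\sum_{l=1}^\infty\Big(\frac{2l+1}{l(l+1)+m^2}-\frac{2l+1}{l(l+1)}\Big)\\
&=-2\gamma-\psi(\tfrac12+i\omega)-\psi(\tfrac12-i\omega)\,.
\end{align*}
Therefore \eqref{eq:main1}, as well as the equality for multiples of M\"obius Jacobians, is contained in Theorem \ref{main2}.

Now assume that $V$ is smooth and that equality holds. Then $R_V$ is smooth and $\rho:=e^{R-R_V}$ is a probability density. Write $G_{m^2}(x,y)=c(s(x,y))$. The function $c$ is decreasing, since $a(1-a)c'(a)=-m^2\int_a^1c$. We apply \eqref{eq:trial} with this $\rho$ and with $u=G_{m^2}(\cdot,y_0)$. As $\int\rho\log\rho\,d\sigma=R-\int R_V\,d\nu$, we learn from \eqref{eq:square} that
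$$
\limsup_{T\to\infty}\ \lambda_0\iint|u_y(x)-G_V(x,y)|^2\,d\sigma(x)\,d\nu(y)\leq\log(1+\eta)\,,
$$
where $\lambda_0>0$ is the lowest eigenvalue of $-\Delta+V$. On the other hand, $u_y(x)$ converges to $c(a(x,y))$ in $L^2(\sigma\otimes\nu)$. Since $\eta$ is arbitrary, $G_V=c\circ a$ almost everywhere. By property (1), for almost every $x$,
\begin{equation}\label{eq:equi}
\nu(\{G_V(x,\cdot)>T\})=\sigma(\{G_{m^2}(x,\cdot)>T\})\qquad\text{for all}\ T\,.
\end{equation}
In particular, $\int G_V(x,y)\rho(y)\,d\sigma(y)=m^{-2}$. Applying $-\Delta+V$ gives $V=m^2\rho$.

It remains to show that the metric $\rho\,g_{\Sph^2}$ has curvature $K\equiv1$, for then it is isometric to the unit sphere and $\rho$ is a M\"obius Jacobian. Let $x$ be a point at which \eqref{eq:equi} holds. We choose a M\"obius coordinate $z$, centered at $x$, in which $d\nu=\pi^{-1}e^{f}dz$ with $f(0)=0$ and $\nabla f(0)=0$. Then
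$$
e^{f(z)}=1-2K(x)|z|^2+\re(b_1z^2)+O(|z|^3)
$$
for some $b_1\in\C$. In this coordinate $G_V(z,z')=-\log|z-z'|^2+H(z,z')$, where $H$ is symmetric and $C^1$. The relation $R_V+\log\rho=R$ becomes $H(z,z)=R-f(z)$. Hence $H(\cdot,0)$ has value $R$ and gradient zero at the origin. Since $\Delta_{\R^2}G_V=4m^2e^fG_V$ away from the pole, Schauder's estimates give
$$
G_V(z,0)=R-\log|z|^2+m^2|z|^2(R+2-\log|z|^2)+\re(b_2z^2)+O(|z|^{5/2})
$$
for some $b_2\in\C$. Put $\alpha:=e^{R-T}$. As $T\to\infty$, the set $\{G_V(\cdot,0)>T\}$ is given in polar coordinates by
$$
|z|^2<\alpha+m^2\alpha^2(R+2-\log\alpha)+\alpha^2\re(b_2e^{2i\theta})+o(\alpha^2)\,.
$$
Its $\nu$-measure is therefore
$$
\alpha+m^2\alpha^2(R+2-\log\alpha)-K(x)\alpha^2+o(\alpha^2)\,.
$$
The right side of \eqref{eq:equi} has the same expansion with $1$ in place of $K(x)$. Thus $K=1$ almost everywhere, and hence everywhere.
\end{proof}

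\begin{proof}[Proof of Corollary \ref{cor}]
For (a) we apply Theorem \ref{main1} to the potential $\frac14(1+|x|^2)^2V$ on the sphere. Its mean is $m^2=(4\pi)^{-1}\int V\,dx$, and its Robin function is $4\pi r_V-2\log(1+|y|^2)$. This gives $\int e^{-4\pi r_V}dy\leq\pi e^{-R}$, with equality if the potential on the sphere is constant. We have $-R=\log m^2+2\gamma+o(1)$ as $m\to\infty$, so it suffices to prove that $-R\leq\log m^2+2\gamma$ for all $m$.

To this end we use the trial function $c(s(\cdot,y))$ in \eqref{eq:energy}, where $c(a)=2K_0(2m\sqrt a)$ and $K_0$ is the modified Bessel function. It satisfies $(ac')'=m^2c$ and $c(a)=-\log(m^2a)-2\gamma+O(a\log a)$ as $a\to0$. By Lemma \ref{cut} and $a(1-a)\leq a$,
$$
-R\leq\lim_{\alpha\to0}\Big(\int_\alpha^\infty(ac'^2+m^2c^2)\,da-2c(\alpha)-\log\alpha\Big)=\log m^2+2\gamma\,.
$$

For (b) we take $V=m^2\rho$, so that $G_V=\int_0^\infty e^{-m^2t}p_t^\rho\,dt$. Let $d$ be the distance in the metric $\rho\,g_{\Sph^2}$. Then $p_t^\rho=t^{-1}e^{-d^2/4t}+O(1)$ for $t\leq1$, and $d(x,y)^2\sim4\rho(y)s(x,y)$ as $x\to y$. It follows that the inner integral in (b) equals $R_V(y)+\log\rho(y)-R$. Hence (b) is a restatement of Theorem \ref{main1} for this potential.
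\end{proof}

\section{Reverse rearrangement}\label{sec:trans}

This section contains the proof of Theorem \ref{trans}. In Subsection \ref{sec:plucker} we construct a finite-dimensional version of $c(a(x,y))$, for which the energy bound is an algebraic fact. In Subsection \ref{sec:hs} we identify its limit, and in Subsection \ref{sec:proof} we finish the proof. The measure $d\nu=\rho\,d\sigma$ is fixed throughout.

\subsection{Polynomials and the Pl\"ucker formula}\label{sec:plucker}

Let $\phi$ be a smooth solution of $\Delta\phi=\rho-1$ on $\Sph^2$. For $n\geq2$ let $\mathcal P$ be the $n$-dimensional space of complex polynomials of degree less than $n$. We equip it with the Hilbert norm
$$
\|p\|^2:=\int_{\Sph^2}|p|_n^2\,d\nu\,,\qquad|p|_n^2(z):=\frac{|p(z)|^2\,e^{-(n-1)\phi(z)}}{(1+|z|^2)^{n-1}}\,.
$$
If $p\neq0$ has zeros $z_1,\ldots,z_{n-1}$, where missing ones are counted at infinity, then
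\begin{equation}\label{eq:pl}
\Delta\log|p|_n^2=\sum_j\delta_{z_j}-(n-1)\rho\,.
\end{equation}
For $y\in\C$ put $B_n(y):=\sup\{|p|_n^2(y):\|p\|=1\}$, and let $k_y\in\mathcal P$ be the normalized reproducing kernel at $y$. Thus $\|k_y\|=1$ and $|p|_n^2(y)=B_n(y)|\langle k_y,p\rangle|^2$. Integrating in $y$ and polarizing, we see that for every operator $A$ on $\mathcal P$,
\begin{equation}\label{eq:resol}
\int_{\Sph^2}\langle k_y,Ak_y\rangle\,B_n(y)\,d\nu(y)=\Tr A\,.
\end{equation}
We shall use the leading term of the Bergman kernel expansion for a line bundle of positive curvature \cite{Ti,Bo,Ze}. Since $\nu$ is both the measure of integration and the normalized curvature form, it reads
\begin{equation}\label{eq:bergman}
B_n/n\to1\quad\text{uniformly as}\ n\to\infty\,.
\end{equation}

For $x\in\C$ and $0\leq j\leq n$, let $\mathcal P_j(x)$ be the subspace of polynomials divisible by $(z-x)^j$, and let $Q_j(x)$ be the orthogonal projection onto it. Then $Q_0=1$, $Q_n=0$, and $\Pi_j:=Q_j-Q_{j+1}$ has rank one for $0\leq j<n$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$.

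\begin{lemma}[\textbf{Pl\"ucker formula}]\label{plucker}
For $1\leq j\leq n-1$ one has $\partial Q_j=\Pi_{j-1}(\partial Q_j)\Pi_j$ and
\begin{equation}\label{eq:plucker}
\frac1\pi\int_\C\|\partial Q_j(x)\|_2^2\,dx=j(n-j)\,.
\end{equation}
\end{lemma}

The crucial point is that the right side of \eqref{eq:plucker} does not depend on $\nu$.

\begin{proof}
Let $A(x):\C^{n-j}\to\mathcal P$ map the standard basis to the polynomials $(z-x)^jz^l$, $0\leq l<n-j$. Then $A$ is holomorphic in $x$ and $Q_j=A(A^*A)^{-1}A^*$. Differentiation gives
$$
\partial Q_j=(1-Q_j)A'(A^*A)^{-1}A^*
$$
and
$$
\overline\partial\partial\log\det A^*A=\Tr\big((A^*A)^{-1}A'^*(1-Q_j)A'\big)=\|\partial Q_j\|_2^2\,.
$$
The first formula shows that $\partial Q_j$ vanishes on $\mathcal P_j(x)^\perp$ and maps $(z-x)^jq(z)$ to $-j(1-Q_j)\big((z-x)^{j-1}q\big)$. This vector lies in $\mathcal P_{j-1}(x)\ominus\mathcal P_j(x)$, and it is zero if $q(x)=0$. This proves the first assertion.

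The function $\det A^*A$ is positive on $\C$. Since $(z-x)^j=(-x)^j(1-z/x)^j$, the difference $\log\det A^*A-j(n-j)\log|x|^2$ is a smooth function of $1/x$ near infinity. The divergence theorem now yields \eqref{eq:plucker}.
\end{proof}

The numbers $\langle k_y,\Pi_j(x)k_y\rangle$, $0\leq j<n$, are non-negative and add up to one. For a continuous real function $c$ on $[0,1]$ we define
\begin{equation}\label{eq:fn}
f_n(x,y):=\sum_{j=0}^{n-1}c(j/n)\,\langle k_y,\Pi_j(x)k_y\rangle\,.
\end{equation}
When $\nu=\sigma$, this is a Bernstein polynomial in $s(x,y)$.

\begin{lemma}[\textbf{Energy bound}]\label{energy}
If $c\in C^1([0,1])$, then
$$
\limsup_{n\to\infty}\int_{\Sph^2}D[f_n(\cdot,y)]\,d\nu(y)\leq D_0[c]\,.
$$
\end{lemma}

\begin{proof}
We have $f_n(x,y)=\langle k_y,M(x)k_y\rangle$ with
$$
M:=c(0)+\sum_{j=1}^{n-1}d_jQ_j\,,\qquad d_j:=c\big(\tfrac jn\big)-c\big(\tfrac{j-1}n\big)\,.
$$
By the Schwarz inequality, $|\partial_xf_n(x,y)|^2\leq\|\partial M(x)k_y\|^2$. The first part of Lemma \ref{plucker} shows that the operators $\partial Q_j$ are mutually orthogonal in the Hilbert--Schmidt sense. Hence, by \eqref{eq:resol} and \eqref{eq:plucker},
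$$
\int D[f_n(\cdot,y)]\,\frac{B_n(y)}n\,d\nu(y)\leq\frac1{\pi n}\int_\C\|\partial M\|_2^2\,dx=\frac1n\sum_{j=1}^{n-1}d_j^2\,j(n-j)\,.
$$
The right side converges to $D_0[c]$, and the claim follows from \eqref{eq:bergman}.
\end{proof}

\subsection{Hele-Shaw domains}\label{sec:hs}

The next lemma constructs the region that is filled after a mass $t$ of fluid has been injected at $x$. The construction is standard, and we include it for completeness. No regularity of the free boundary will be needed.

\begin{lemma}[\textbf{Hele-Shaw domains}]\label{hs}
For $x\in\Sph^2$ and $0<t<1$ there is a function $U\geq0$ such that $U-tg_x\in C^1(\Sph^2)$ and
\begin{equation}\label{eq:hs}
\Delta U=\rho\,\chi_{\Omega_t(x)}-t\,\delta_x\,,\qquad\text{where}\ \Omega_t(x):=\{U>0\}\,.
\end{equation}
One has $\nu(\Omega_t(x))=t$. Moreover, for every $\eta>0$ there is a $t_\eta>0$ such that for all $x$ and all $t<t_\eta$,
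\begin{equation}\label{eq:cap}
\Omega_t(x)\supset\{y:\ (1+\eta)\rho(x)s(x,y)<t\}\,.
\end{equation}
\end{lemma}

\begin{proof}
The functional
$$
h\mapsto\tfrac12D[h]-t\int h\,d\sigma+\int(tg_x+h)_+\,d\nu
$$
is convex and continuous on $H^1(\Sph^2)$, and it is coercive because $0<t<1$. Let $h$ be a minimizer and put $U:=tg_x+h$. The Euler--Lagrange equation is $\Delta U=\rho\chi-t\delta_x$ with a measurable function $\chi$ such that $\chi_{\{U>0\}}\leq\chi\leq\chi_{\{U\geq0\}}$. In particular, $h\in W^{2,q}$ for all $q<\infty$. Hence $\Delta U=0$ almost everywhere on $\{U=0\}$, and so $\chi=\chi_{\{U>0\}}$ almost everywhere. On the open set $\{U<0\}$, which does not contain $x$, the function $U$ is harmonic with boundary values zero. Therefore this set is empty. This proves \eqref{eq:hs}, and integration gives $\nu(\Omega_t(x))=t$.

Let $\rho_+:=(1+\eta)\rho(x)$ and $r:=t/\rho_+$. If $t$ is small, independently of $x$, then $r<1$ and $\rho\leq\rho_+$ on the cap $\{s(x,\cdot)<r\}$. Define
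$$
U_0(y):=\int_{s(x,y)}^r\frac{t-\rho_+a}{a(1-a)}\,da
$$
on this cap and $U_0:=0$ elsewhere. On the cap, $U_0>0$ and $\Delta U_0=\rho_+-t\delta_x$. The difference $U-U_0$ is continuous on $\Sph^2$, superharmonic on the cap and non-negative outside of it. Hence $U\geq U_0$, which gives \eqref{eq:cap}.
\end{proof}

We now show that the projection $1-Q_j(x)$ is localized on $\Omega_{j/n}(x)$.

\begin{lemma}[\textbf{Localization}]\label{loc}
Let $x\in\C$, $0<t<1$ and $j=\lceil tn\rceil$. Then, as $n\to\infty$, the functions
$$
\tau_n^t(y):=\langle k_y,(1-Q_j(x))k_y\rangle
$$
converge to $\chi_{\Omega_t(x)}$ in $L^1(\nu)$.
\end{lemma}

\begin{proof}
Let $U$ be as in Lemma \ref{hs}, and let $p\in\mathcal P_j(x)$ with $\|p\|=1$. Since $j\geq t(n-1)$, it follows from \eqref{eq:pl} and \eqref{eq:hs} that $\log|p|_n^2+(n-1)U$ is subharmonic in $\Omega_t(x)$. This open set is not the whole sphere, and on its boundary the function is at most $\log\sup B_n$. By the maximum principle,
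$$
|p|_n^2\leq e^{-(n-1)U}\sup B_n\qquad\text{in}\ \Omega_t(x)\,.
$$
Taking the supremum over $p$, we find that for $y\in\Omega_t(x)$,
$$
1-\tau_n^t(y)=\|Q_j(x)k_y\|^2\leq e^{-(n-1)U(y)}\,\frac{\sup B_n}{B_n(y)}\,.
$$
By \eqref{eq:bergman}, $\tau_n^t\to1$ on $\Omega_t(x)$. On the other hand, $0\leq\tau_n^t\leq1$, and \eqref{eq:resol} and \eqref{eq:bergman} show that $\int\tau_n^t\,d\nu\to t=\nu(\Omega_t(x))$. Therefore the integral of $\tau_n^t$ over the complement of $\Omega_t(x)$ tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{trans}}\label{sec:proof}

We define
$$
a(x,y):=\inf\{t\in\mathbb Q\cap(0,1):\ y\in\Omega_t(x)\}\,,
$$
with $a(x,y):=1$ if this set is empty. We claim that for every $x\in\C$ and every continuous $c$,
\begin{equation}\label{eq:conv}
f_n(x,\cdot)\to c(a(x,\cdot))\qquad\text{in}\ L^2(\nu)\,.
\end{equation}
Indeed, $f_n(x,y)$ is the integral of $c$ against the probability measure that gives weight $\langle k_y,\Pi_j(x)k_y\rangle$ to the point $j/n$. The mass of this measure in $[0,t)$ is $\tau_n^t(y)$. By Lemma \ref{loc}, every subsequence has a further subsequence along which, for almost every $y$, we have $\tau_n^t(y)\to\chi_{\Omega_t(x)}(y)$ for all rational $t$. For such $y$ the limit is non-decreasing in $t$ and takes only the values $0$ and $1$. Hence the measures converge weakly to the point mass at $a(x,y)$. Since $|f_n|\leq\sup|c|$, this proves \eqref{eq:conv}.

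By dominated convergence, the $f_n$ form a Cauchy sequence in $L^2(\sigma\otimes\nu)$. We apply this with $c(t)=t$ and replace $a$ by the limit, which is jointly measurable. For almost every $x$ this changes $a(x,\cdot)$ only on a null set. Then $f_n\to c\circ a$ in $L^2(\sigma\otimes\nu)$ for every continuous $c$.

By \eqref{eq:conv}, \eqref{eq:resol} and \eqref{eq:bergman}, for almost every $x$ and all continuous $c$,
$$
\int c(a(x,y))\,d\nu(y)=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}c(j/n)=\int_0^1c(t)\,dt\,.
$$
This is property (1).

By \eqref{eq:cap}, we have $a(x,y)\leq(1+\eta)\rho(x)s(x,y)$ for almost every $(x,y)$ for which the right side is less than $t_\eta$. Since $\log\rho$ is uniformly continuous and $\eta$ is arbitrary, property (2) follows.

To prove (3), we assume first that $c\in C^1([0,1])$. The functions $f_n(\cdot,y)$ are bounded and smooth on $\C$ and have finite Dirichlet integral by Lemma \ref{plucker}, so they belong to $H^1(\Sph^2)$. Along a subsequence, $f_n(\cdot,y)\to c(a(\cdot,y))$ in $L^2(\sigma)$ for almost every $y$. The functional $D$, extended by $+\infty$ outside $H^1$, is lower semicontinuous on $L^2(\sigma)$. Hence Fatou's lemma and Lemma \ref{energy} give
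$$
\int D\big[c(a(\cdot,y))\big]\,d\nu(y)\leq D_0[c]\,.
$$
A general $c$ as in (3) is a uniform limit of $C^1$ functions $c_l$ with $\limsup_lD_0[c_l]\leq D_0[c]$. To obtain them, make $c$ constant near both endpoints and approximate its derivative in $L^2$. One more application of lower semicontinuity and Fatou's lemma proves (3) in general. \qed

\end{document}
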